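\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}

\begin{document}
\title{A short proof of the chromatic bound for\\ ($P_5$,\,paraglider)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{paraglider} is the complement of the disjoint union of the paths $P_2$ and $P_3$. Huang and Karthick proved that a graph $G$ with no induced $P_5$ or paraglider has $\chi(G)\le\lceil\frac32\omega(G)\rceil$, and they determined when $\chi(G)>\frac32\omega(G)$. We give a short proof of both statements. The only result we quote is Gallai's lemma on matchings; neither the Strong Perfect Graph Theorem nor a computer check is needed. The proof also shows that their recursively defined class of connected exceptions has just two members: the complement of the Clebsch graph, and that graph with one vertex deleted.
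\end{abstract}

\section{Introduction}

We consider finite simple graphs. As usual, $P_\ell$, $C_\ell$ and $K_\ell$ are the path, the cycle and the complete graph with $\ell$ vertices, $G\cup H$ is a disjoint union, and $\overline G$ is the complement of $G$. The \emph{paraglider} is $\overline{P_2\cup P_3}$; it arises from $C_4$ by adding a vertex with exactly three neighbors. We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$. Otherwise $G$ is \emph{$H$-free}, and \emph{$(H_1,H_2)$-free} means both $H_1$-free and $H_2$-free. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, the largest size of a clique and the largest size of a stable set.

Gy\'arf\'as \cite{Gyarfas} proved that $\chi$ is bounded by a function of $\omega$ on $P_5$-free graphs, and Nguyen \cite{Nguyen} recently obtained a polynomial bound. For ($P_5$,\,paraglider)-free graphs, Huang and Karthick \cite{HK} proved that $\chi\le\lceil\frac32\omega\rceil$, and that the connected graphs with $\chi>\frac32\omega$ form a class $\mathcal G$ generated from the complement of the Clebsch graph (see Section~4). Theirs is the only proof we know of. It starts from the Strong Perfect Graph Theorem \cite{SPGT} and a theorem of Brandst\"adt and Ho\`ang \cite{BH}, and works out the adjacencies among twenty-one sets of vertices around a $C_5$. It then treats four structural cases, colors the resulting families separately, and uses a computer for two facts about the Clebsch graph.

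In this paper, we prove the whole theorem in three steps.
\begin{itemize}\itemsep=0pt
\item A critical ($P_5$,\,paraglider)-free graph with $\chi>\omega+1$ has $\alpha\le2$.
\item Coloring such a graph is a matching problem in its complement $H$. If $\chi>\frac32\omega$, then Gallai's lemma gives a component $K$ of $H$ with odd order $n\ge3\alpha(K)$.
\item The maximum degree $\Delta$ of $K$ satisfies $\Delta\le5$ and $3\Delta\le n\le4\Delta-4$. So $n=15$, and the Clebsch graph can be read off from the neighborhood of one vertex.
\end{itemize}
Thus the infinite families that occur in \cite{HK} never have to be described or colored. As a by-product we find that $\mathcal G$ consists of two graphs.

Several ingredients have precedents. The case distinction on the graph $F_1$ in Section~3 is taken from \cite{HK}, and our Theorem~\ref{thm:F1} is a variant of their result on graphs containing $F_1$. Lemma~\ref{lem:C5} is a weak form of the theorem of \cite{BH} on dominating $5$-cycles, and its proof is close to an argument of Cai, Goedgebeur and Huang \cite{CGH}. Brause, Gei{\ss}er and Schiermeyer \cite{BGS} made a reduction to $\alpha\le2$ for critical ($P_5$,\,banner)-free graphs, where a \emph{banner} is a $C_4$ with a pendant vertex; the proof of Theorem~\ref{thm:noF1} includes a direct argument for the special case that we need. The use of matchings for critical graphs with $\alpha\le2$ is standard; see, for example, \cite{PST}. Finally, $(K_3,P_2\cup P_3)$-free graphs were studied by Choudum, Karthick and Shalu \cite{CKS} and by Ji, Wang, Yang and Zhang \cite{JWYZ}, and the larger class of $(K_3,P_6)$-free graphs is described in \cite{CSSZ}. The closest result to our Lemma~\ref{lem:Clebsch} is the inequality $n\le3\alpha+1$, proved with its case of equality in \cite{JWYZ} by a case analysis. Observation~(b) in the proof of that lemma can also be found there. None of these results is assumed below.

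\section{Notations and Preliminaries}

The set of neighbors of a vertex $v$ is $N(v)$, and we put $N[v]=N(v)\cup\{v\}$ and $N_X(v)=N(v)\cap X$. For a set $D$ of vertices, $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the possible edges between them are present. A \emph{hole} is an induced cycle of length at least four, and a \emph{$k$-hole} is one of length $k$. We list the vertices of a hole in cyclic order, and identify an induced subgraph with its vertex set. In a $P_5$-free graph all holes have length four or five. A hole is \emph{dominating} if every vertex of the graph has a neighbor in it.

Let $F_1$ be the graph formed by a $5$-hole $v_1v_2v_3v_4v_5$ and a vertex $t$ whose neighbors are $v_1$, $v_3$ and $v_4$.

An \emph{atom} is a connected graph that cannot be disconnected by deleting a clique. We use this only in the following form: if $G$ is an atom, $D\ne\es$ and $D\cup N(D)\ne V(G)$, then $N(D)$ has two non-adjacent vertices. Distinct non-adjacent vertices are \emph{comparable} if the neighborhood of one includes that of the other. A graph $G$ is \emph{critical} if $\chi(G-v)<\chi(G)$ for every vertex $v$. A critical graph is an atom, because colorings can be glued along a clique. It has no comparable vertices, because $u$ can take the color of $v$ when $N(u)\subseteq N(v)$.

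Let $\nu(H)$ be the size of a maximum matching of $H$. The one result we quote is Gallai's lemma.

\begin{theorem}[\cite{Gallai}; see {\cite[Theorem~3.1.13]{LP}}]\label{thm:Gallai}
If $H$ is a connected graph and $\nu(H-v)=\nu(H)$ for every vertex $v$, then $|V(H)|=2\nu(H)+1$.
\end{theorem}

\section{Structure of ($P_5$,\,paraglider)-free graphs}

The following theorem is all the structure we need for the class as a whole.

\begin{theorem}\label{thm:structure}
If $G$ is a ($P_5$,\,paraglider)-free atom with no comparable vertices, then $\chi(G)\le\omega(G)+1$ or $\alpha(G)\le2$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:F1} below if $G$ contains $F_1$, and Theorem~\ref{thm:noF1} otherwise.
\end{proof}

We begin with four local rules.

\begin{lemma}\label{lem:rules}
Every ($P_5$,\,paraglider)-free graph has the following properties.
\begin{enumerate}[(R1)]\itemsep=1pt
\item No vertex has exactly three neighbors in a $4$-hole.
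\item For every induced path $a$-$b$-$c$, the set $S(a,b,c):=(N(a)\cap N(c))\sm N(b)$, which contains $b$, is stable.
\item Let $C$ be a hole, and let $du$ be an edge such that $u$ has a neighbor in $C$ and $d$ has none. Then $N_C(u)$ meets every edge of $C$.
\item Let $xsyt$ be a $4$-hole, and let $z$ be a vertex whose only neighbor in it is $s$. If $u$ is adjacent to exactly one of $x,y$, then either $u$ is adjacent to neither of $t,z$, or $u$ is adjacent to both of them and not to $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(R1) says that there is no paraglider.

(R2): If $u,u'\in S(a,b,c)$ are adjacent, then neither is $b$, and $u'$ has exactly three neighbors in the hole $abcu$.

(R3): Otherwise $C$ has consecutive vertices $c,c',c''$ of which only $c$ is adjacent to $u$, and $d$-$u$-$c$-$c'$-$c''$ is a $P_5$.

(R4): Say $u$ is adjacent to $x$. If $u$ is not adjacent to $t$, then it is not adjacent to $z$, as otherwise $z$-$u$-$x$-$t$-$y$ is a $P_5$. If $u$ is adjacent to $t$, then it is not adjacent to $s$ by (R1), and so it is adjacent to $z$, as otherwise $z$-$s$-$y$-$t$-$u$ is a $P_5$.
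\end{proof}

\begin{lemma}\label{lem:C5}
Let $C$ be a $5$-hole in a ($P_5$,\,paraglider)-free atom $G$, and let $W$ be the set of vertices with no neighbor in $C$. Then the vertices complete to $C$ form a clique, and $W$ is stable. If $W\neq\es$, then $G$ contains $F_1$.
\end{lemma}
\begin{proof}
Let $C=v_1v_2v_3v_4v_5$. If non-adjacent vertices $u,u'$ were complete to $C$, then $v_4$ would have exactly three neighbors in the hole $v_1uv_3u'$. This proves the first assertion.

Let $D$ be a component of $G[W]$. For $u\in N(D)$, the set $N_C(u)$ meets every edge of $C$ by (R3), so $|N_C(u)|\ge3$. Moreover, $u$ is complete to $C$ or to $D$; otherwise there is a $P_5$ of the form $d'$-$d$-$u$-$c$-$c'$ with $d,d'\in D$ and $c,c'\in C$.

Choose non-adjacent $u,u'\in N(D)$. They have a common neighbor $c\in C$. They are not both complete to $C$, so one of them is complete to $D$, and they have a common neighbor $d\in D$. Their common neighbors in $C$ lie in the stable set $S(u,d,u')$, so there are at most two, and
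\[
|N_C(u)|+|N_C(u')|\le 7 .
\]
Hence neither vertex is complete to $C$, and both are complete to $D$. Thus $D\subseteq S(u,c,u')$, so $D$ is a single vertex. Also, one of $u,u'$ has exactly three neighbors in $C$. As these meet every edge of $C$, that vertex and $C$ induce $F_1$.
\end{proof}

\begin{theorem}\label{thm:F1}
If a ($P_5$,\,paraglider)-free atom $G$ contains $F_1$, then $\chi(G)\le\omega(G)+1$.
\end{theorem}
\begin{proof}
Label an induced $F_1$ as in Section~2, and let $C=\{v_1,\dots,v_5\}$. Note the symmetry that exchanges $v_2$ with $v_5$ and $v_3$ with $v_4$. Applying (R4) to the hole $tv_1v_2v_3$ with $z=v_5$, and to the hole $tv_1v_5v_4$ with $z=v_2$, gives:
\begin{enumerate}[(a)]\itemsep=0pt
\item A vertex adjacent to exactly one of $t,v_2$ is adjacent to neither of $v_3,v_5$, or to both of them and not to $v_1$.
\item A vertex adjacent to exactly one of $t,v_5$ is adjacent to neither of $v_2,v_4$, or to both of them and not to $v_1$.
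\end{enumerate}
Let $A$ be the set of vertices complete to $C\cup\{t\}$, and let
\begin{align*}
L&=N(v_2)\sm N(v_5), & X&=\{u\in V(G)\mid N_C(u)=\{v_1,v_4\}\},\\
L'&=N(v_5)\sm N(v_2), & W&=\{u\in V(G)\mid N_C(u)=\es\}.
\end{align*}
Here $v_3\in L$, $v_4\in L'$ and $v_5\in X$. We will cover $V(G)\sm A$ with four stable sets.

\begin{claim}\label{cl:L}
$L\subseteq S(v_2,v_3,v_4)$ and $L'\subseteq S(v_3,v_4,v_5)$. Moreover, $v_1$ is anticomplete to $L$ or to $L'$.
\end{claim}
\begin{subproof}
Let $u\in L$. If $u$ is not adjacent to $t$, then it is not adjacent to $v_3$ by (a), and it is adjacent to $v_4$ since $u$-$v_2$-$v_3$-$v_4$-$v_5$ is not a $P_5$. If $u$ is adjacent to $t$, then by (b) it is adjacent to $v_4$ and not to $v_1$, and (R1) for $tv_1v_2v_3$ shows that it is not adjacent to $v_3$. This gives the first inclusion, and the second is symmetric.

Suppose that $v_1$ has neighbors $p\in L$ and $p'\in L'$. If $p,p'$ are adjacent, then $p$ has exactly three neighbors in the hole $v_1v_2v_3p'$. If not, then $p$-$v_2$-$v_3$-$p'$-$v_5$ is a $P_5$.
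\end{subproof}

By symmetry, assume from now on that $v_1$ is anticomplete to $L$. Then $N_C(p)=\{v_2,v_4\}$ for all $p\in L$.

\begin{claim}\label{cl:stable}
$L\cup X\cup W$ is stable.
\end{claim}
\begin{subproof}
The sets $L$ and $X\cup\{t\}\subseteq S(v_4,v_5,v_1)$ are stable by (R2). The set $W$ is stable by Lemma~\ref{lem:C5}, and is anticomplete to $L\cup X$ by (R3). Suppose that $p\in L$ and $q\in X$ are adjacent. Then $p,q\notin C$, and (R1) for the hole $v_2v_3v_4p$ shows that $t$ is not adjacent to $p$. So $v_3$-$t$-$v_1$-$q$-$p$ is a $P_5$.
\end{subproof}

\begin{claim}\label{cl:cover}
$V(G)=A\cup S(v_5,v_1,v_2)\cup S(v_1,v_2,v_3)\cup L'\cup(L\cup X\cup W)$.
\end{claim}
\begin{subproof}
The right side includes $C$, so let $u\notin C\cup L\cup L'\cup W$. Then $u$ is adjacent to both or to neither of $v_2,v_5$.

Suppose it is adjacent to both. If $u\notin S(v_5,v_1,v_2)$, then $u$ is adjacent to $v_1$, and hence to $t$ by (a). Now (R1) for $tv_1v_2v_3$ and $tv_1v_5v_4$ gives $u\in A$.

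Suppose it is adjacent to neither. Then $u$ is adjacent to $v_1$, since otherwise $u$-$v_3$-$v_2$-$v_1$-$v_5$ or $u$-$v_4$-$v_5$-$v_1$-$v_2$ is a $P_5$. As $u$-$v_1$-$v_2$-$v_3$-$v_4$ is not a $P_5$, we get $u\in S(v_1,v_2,v_3)\cup X$.
\end{subproof}

By the claims and (R2), $\chi(G)\le|A|+4$. By Lemma~\ref{lem:C5}, $A\cup\{t,v_3,v_4\}$ is a clique, so $\omega(G)\ge|A|+3$.
\end{proof}

\begin{theorem}\label{thm:noF1}
If $G$ is a ($P_5$,\,$F_1$,\,paraglider)-free atom with no comparable vertices, then $\alpha(G)\le2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:C5}, every $5$-hole of $G$ is dominating.

\begin{claim}\label{cl:even}
Every vertex has an even number of neighbors in every $4$-hole.
\end{claim}
\begin{subproof}
If not, then by (R1) some vertex $z$ has a unique neighbor $s$ in a hole $xsyt$. Choose $x'\in N(x)\sm N(y)$ and $y'\in N(y)\sm N(x)$. If $x'$ is adjacent to $t$ or $z$, then (R4) shows that $sytx'z$ is a hole, which induces $F_1$ with $x$. So $x'$ is adjacent to neither $t$ nor $z$, and the same holds for $y'$. Then $\{x',x,t,y,y'\}$ induces a $P_5$ or a $5$-hole in which $z$ has no neighbor, a contradiction.
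\end{subproof}

\begin{claim}\label{cl:opposite}
If a vertex $z$ outside a $4$-hole $xsyt$ is adjacent to $s$, then it is adjacent to $x$ or $y$.
\end{claim}
\begin{subproof}
Otherwise $z$ is adjacent to $t$ by Claim~\ref{cl:even}, so $xszt$ and $yszt$ are holes. A vertex of $N(x)\sm N(y)$ has exactly one more neighbor in the first than in the second, contrary to Claim~\ref{cl:even}.
\end{subproof}

\begin{claim}\label{cl:dom}
Every hole is dominating.
\end{claim}
\begin{subproof}
Otherwise there are a $4$-hole $C=xsyt$ and a component $D$ of the subgraph induced by the vertices with no neighbor in $C$. A vertex of $N(D)$ has at least two neighbors in $C$, and if it has only two then they are opposite, by (R3). So (R1) and Claim~\ref{cl:opposite} show that $N(D)$ is complete to $C$. Choose non-adjacent $u,u'\in N(D)$. A neighbor of $u$ in $D$ contradicts Claim~\ref{cl:opposite} for the hole $xuyu'$.
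\end{subproof}

Suppose now that $\{x,y,z\}$ is a stable set of size three. Let $D$ be the component of $G\sm(N[x]\cup N[y])$ containing $z$. Choose non-adjacent $s,t\in N(D)$, and an induced path $P$ from $s$ to $t$ with interior in $D$. Each of $s,t$ is adjacent to $x$ or $y$. One of $x,y$ is adjacent to both $s$ and $t$, since otherwise $P\cup\{x,y\}$ is an induced path with at least five vertices. Say $x$ is. Then $P\cup\{x\}$ is a hole, so by Claim~\ref{cl:dom} we may assume that $y$ is adjacent to $s$.

If $P$ is $s$-$d$-$t$, then $y$ contradicts Claim~\ref{cl:opposite} for the hole $xsdt$. So $P$ is $s$-$d$-$d'$-$t$. Since $y$-$s$-$d$-$d'$-$t$ is not a $P_5$, $y$ is adjacent to $t$. Now $d$ contradicts Claim~\ref{cl:opposite} for the hole $xsyt$.
\end{proof}

\section{Coloring ($P_5$,\,paraglider)-free graphs}

The vertices of the \emph{Clebsch graph} $\Gamma$ are the sixteen subsets of $\{1,\dots,5\}$ of size at most two. The empty set is adjacent to the singletons, a singleton is adjacent to the pairs that include it, two disjoint pairs are adjacent, and there are no other edges. Equivalently, $\Gamma$ is the $5$-cube with complementary sets identified. So $\Gamma$ is vertex-transitive and edge-transitive, and it has a perfect matching. Let $\Gamma^-$ be $\Gamma$ with one vertex deleted.

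By looking at the vertex $\es$, we see that $\Gamma$ is $5$-regular and triangle-free, that non-adjacent vertices have exactly two common neighbors, and that $\Gamma^-$ is connected. The singletons form a stable set, and at most four pairs can pairwise intersect, so $\alpha(\Gamma)=\alpha(\Gamma^-)=5$. The vertices anticomplete to the edge between $\es$ and $\{1\}$ are the pairs in $\{2,3,4,5\}$. They induce a matching, so $\Gamma$ is $(P_2\cup P_3)$-free.

Let $\mathcal B=\{\overline{\Gamma},\overline{\Gamma^-}\}$. By the above, both members of $\mathcal B$ are connected and paraglider-free, with $\alpha=2$, $\omega=5$ and $\chi=8$. They are $P_5$-free because $\alpha(P_5)=3$. As in \cite{HK}, let $\mathcal G$ consist of the ($P_5$,\,paraglider)-free graphs that arise from a member of $\mathcal B$ by repeating the following operation zero or more times: add a new vertex $u$ with $\es\neq N(u)\subseteq N(v)$ for some existing vertex $v$.

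\begin{lemma}\label{lem:Clebsch}
Let $H$ be a connected $(K_3,P_2\cup P_3)$-free graph with $n\ge3\alpha(H)$ vertices. Then $n=12$, or $H$ is isomorphic to $\Gamma$ or $\Gamma^-$.
\end{lemma}
\begin{proof}
Write $\alpha=\alpha(H)$, and let $\Delta$ be the maximum degree of $H$. Neighborhoods are stable, so $\Delta\le\alpha$. As $n\ge3$, every vertex has a neighbor. We make two observations.

\medskip\noindent
(a) \emph{Every vertex $v$ is anticomplete to some $5$-hole.}

\smallskip
A stable set of $H\sm N[v]$ has at most $\alpha-1$ vertices. If this graph were bipartite, we would have $n\le1+\alpha+2(\alpha-1)<3\alpha$. So it has an induced odd cycle. The cycle has length five, because holes of length at least seven contain $P_2\cup P_3$.

\medskip\noindent
(b) \emph{Let $C=c_1c_2c_3c_4c_5$ be a hole, with indices modulo $5$, and let $w$ be anticomplete to $C$. Every neighbor $a$ of $w$ has $N_C(a)=\{c_{i-1},c_{i+1}\}$ for some $i$, called the type of $a$. Distinct neighbors of $w$ have distinct types. No other vertex anticomplete to $C$ has a common neighbor with $w$.}

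\smallskip
The set $N_C(a)$ is stable. If it had at most one vertex, the edge $wa$ would be anticomplete to a $P_3$ in $C$. So $a$ has a type $i$. Suppose that $a'$ is another neighbor of $w$ of type $i$, or that $w'$ is another neighbor of $a$ anticomplete to $C$. Then the path $a$-$w$-$a'$ or $w$-$a$-$w'$, respectively, is anticomplete to the edge $c_{i+2}c_{i+3}$. This proves (b).

\medskip
Now fix a vertex $w$ of degree $\Delta$ and a $5$-hole $C=c_1c_2c_3c_4c_5$ anticomplete to $w$. By (b), $\Delta\le5$. Let $n_j$ be the number of vertices outside $C$ with exactly $j$ neighbors in $C$; it is zero for $j\ge3$. Counting the edges that leave $C$ gives $n_1+2n_2\le5(\Delta-2)$. By (b), the $n_0$ vertices anticomplete to $C$ have disjoint non-empty neighborhoods, made up of vertices counted by $n_2$. So $n_2\ge\Delta+n_0-1$, and
\[
3\Delta\ \le\ n\ =\ 5+n_0+n_1+n_2\ \le\ 6-\Delta+n_1+2n_2\ \le\ 4\Delta-4 .
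\]
Hence either $\Delta=4$ and $n=12$, or $\Delta=5$ and $n\in\{15,16\}$. It remains to show that in the second case $H$ is an induced subgraph of $\Gamma$.

Let $N(w)=\{a_1,\dots,a_5\}$, where $a_i$ has type $i$. Let $R=V(H)\sm N[w]$, and for $y\in R$ put $\sigma(y)=\{i\mid ya_i\in E(H)\}$. Thus $\sigma(c_i)=\{i-1,i+1\}$. Since $H$ has no triangle and no edge anticomplete to a path $a_j$-$w$-$a_k$,
\begin{equation}\label{eq:sigma}
\sigma(y)\cap\sigma(y')=\es\quad\text{and}\quad|\sigma(y)\cup\sigma(y')|\ge4\qquad\text{for adjacent }y,y'\in R.
\end{equation}

We claim that $|\sigma(y)|=2$ for all $y\in R$. Suppose first that $y$ has a neighbor $c_i$. By \eqref{eq:sigma}, either $|\sigma(y)|=2$ or $\sigma(y)=\{i,i+2,i+3\}$. In the latter case \eqref{eq:sigma} gives $N_C(y)=\{c_i\}$, and then $w$-$a_i$-$y$ is anticomplete to the edge $c_{i+2}c_{i+3}$, which is impossible. Suppose next that $y$ has no neighbor in $C$. By (b), $\sigma(y)=\es$, and a neighbor $y'$ of $y$ lies in $R$ and has a neighbor in $C$. Then $|\sigma(y')|=2$ by the first case, contrary to \eqref{eq:sigma}. This proves the claim.

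If $\sigma(y)=\{i,j\}$ and $\sigma(y')=\{k,l\}$ are disjoint, then $y$ and $y'$ are adjacent, since otherwise $a_i$-$y$-$a_j$ is anticomplete to the edge $y'a_k$. So two vertices of $R$ are adjacent exactly when their pairs are disjoint. In particular, distinct vertices with the same pair would have the same neighbors. By (a) they would be anticomplete to a common $5$-hole, contrary to (b). Therefore $\sigma$ is injective, and $w\mapsto\es$, $a_i\mapsto\{i\}$, $y\mapsto\sigma(y)$ embeds $H$ in $\Gamma$ as an induced subgraph.
\end{proof}

We can now prove the theorem of Huang and Karthick, which consists of the bound and the equivalence of (i) and (ii) below.

\begin{theorem}\label{thm:main}
Every connected ($P_5$,\,paraglider)-free graph $G$ has $\chi(G)\le\lceil\frac32\omega(G)\rceil$, and the following are equivalent:
\[
\textup{(i)}\ \ \chi(G)>\tfrac32\omega(G);\qquad\textup{(ii)}\ \ G\in\mathcal G;\qquad\textup{(iii)}\ \ G\in\mathcal B.
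\]
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii). The operation that defines $\mathcal G$ changes neither $\chi$ nor $\omega$, so every member of $\mathcal G$ has $\chi=8$ and $\omega=5$, and (ii) implies (i). Since $8=\lceil\frac32\cdot5\rceil$, it is enough to show that (i) implies (iii). So assume (i).

\begin{claim}\label{cl:core}
$G$ contains $\overline{\Gamma^-}$, and $\omega(G)=5$.
\end{claim}
\begin{subproof}
Let $G'$ be a critical induced subgraph of $G$ with $\chi(G')=\chi(G)$. Then $\chi(G')>\frac32\omega(G')$. This forces $\omega(G')\ge2$, and so $\chi(G')>\omega(G')+1$. By Theorem~\ref{thm:structure}, $\alpha(G')\le2$. Hence $H:=\overline{G'}$ is $(K_3,P_2\cup P_3)$-free.

The color classes of $G'$ are vertices and edges of $H$, so $\chi(G')=|V(H)|-\nu(H)$. The same formula holds for $G'-v$, so criticality gives $\nu(H-v)=\nu(H)$ for all $v$. By Theorem~\ref{thm:Gallai}, each component $K$ of $H$ has $|V(K)|=2\nu(K)+1$. Summing over the components, we obtain
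\[
0\ <\ 2\chi(G')-3\omega(G')\ =\ \sum_K\bigl(|V(K)|+1-3\alpha(K)\bigr).
\]
Choose $K$ whose term is positive. It has odd order at least $3\alpha(K)$, so $K\cong\Gamma^-$ by Lemma~\ref{lem:Clebsch}, and its term equals $1$. As $K$ contains $P_3$, any other component is a single vertex, whose term is $-1$. Therefore $H=K$ and $\chi(G)=8$. Now (i) gives $5\le\omega(G)<\frac{16}3$.
\end{subproof}

Let $B\subseteq V(G)$ be maximal such that $G[B]\in\mathcal B$, and suppose that $B\ne V(G)$. Since $G$ is connected, some $u\notin B$ has a neighbor in $B$. Let $J$ be the complement of $G[B\cup\{u\}]$, and identify $J[B]$ with $\Gamma$ or $\Gamma^-$. From now on adjacency refers to $J$. We have $\alpha(J)=5$. The neighborhood $M$ of $u$ is a proper subset of $B$ by the choice of $u$, and it is non-empty because $\alpha(J[B])=\alpha(J)$.

If $M$ is stable, then $J$ is connected and $(K_3,P_2\cup P_3)$-free, and has at least $16$ vertices. Lemma~\ref{lem:Clebsch} gives $J\cong\Gamma$, contrary to the maximality of $B$.

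So some component of $J[M]$ has an edge. As $J[B]$ is connected, it has a path $r$-$p$-$c$ with $r,p$ in this component and $c\notin M$. In $\Gamma$, the vertices $r$ and $c$ are non-adjacent, so three of the five neighbors of $c$ are not adjacent to $r$. At least two of these, say $d_1$ and $d_2$, lie in $B$. Neither is adjacent to $p$, since $\Gamma$ is triangle-free. If some $d_i$ is in $M$, then $u$-$c$-$r$-$d_i$-$p$ is a $P_5$ in $G$. Otherwise the edge $ur$ and the path $d_1$-$c$-$d_2$ induce $P_2\cup P_3$ in $J$, that is, a paraglider in $G$. Both are impossible, so $B=V(G)$ and (iii) holds.
\end{proof}

The factor $\frac32$ cannot be lowered: for each $k\ge2$, Huang and Karthick \cite{HK} give a ($P_5$,\,paraglider)-free graph with $3k$ vertices, $\alpha=2$ and $\omega=k+1$. Their statements for graphs that need not be connected now take the following form.

\begin{corollary}
If $G$ is ($P_5$,\,paraglider)-free, then $\chi(G)\le\lceil\frac32\omega(G)\rceil$. Moreover, $\chi(G)>\frac32\omega(G)$ exactly when $\omega(G)=5$ and some component of $G$ is in $\mathcal B$.
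\end{corollary}
\begin{proof}
Suppose that $\chi(G)>\frac32\omega(G)$. By Theorem~\ref{thm:main}, a component with chromatic number $\chi(G)$ is in $\mathcal B$. So $\chi(G)=8$ and $5\le\omega(G)<\frac{16}3$, and the bound holds in this case too. Conversely, if $\omega(G)=5$ and some component is in $\mathcal B$, then $\chi(G)\ge8>\frac32\omega(G)$.
\end{proof}

\end{document}
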